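\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{{\bf \boldmath Weak $L^1$ estimates for maximal Riesz transforms and for systems of singular integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\MH}{{\mathcal M}_H}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\maketitle

\begin{abstract}
Mateu and Verdera showed that the $L^1$ norm of a Riesz transform does not control the
corresponding maximal transform in weak $L^1$, although such control holds for the
Beurling transform. We prove that any second Riesz transform restores the estimate.
More generally, we characterize the weak $L^1$ estimate for smooth systems of constant
rank and for smooth real kernels that are even or odd. Two mechanisms are involved:
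parity, and the cancellation condition behind the Bourgain--Brezis inequalities.
\end{abstract}

\section{Introduction}

Consider a singular integral on $\Rn$, $n\geq2$, with kernel
$K(y)=\Omega(y/|y|)\,|y|^{-n}$, where $\Omega$ is of class $C^\infty$ on the unit sphere
and has zero integral. Set
$$
S^\epsilon f(x)=\int_{|y|>\epsilon}K(y)f(x-y)\,dy,\qquad
Sf=\lim_{\epsilon\to0}S^\epsilon f,\qquad
S^\star f=\sup_{\epsilon>0}|S^\epsilon f|\,.
$$
The function $f$ may be vector valued and $\Omega$ matrix valued. We always assume that
$f\in L^p(\Rn)$ for some $1<p<\infty$. Our subject is the inequality
\begin{equation}\label{weak}
\|S^\star f\|_{1,\infty}\leq C\,\|Tf\|_1\,,
\end{equation}
where $T$ is $S$ itself or another system of singular integrals.

For $S=T$ the question was raised by Mateu and Verdera \cite{MV}. They proved that
\eqref{weak} is true for the Beurling transform and false for each Riesz transform $R_j$,
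and left open the problem of finding the right hypotheses on the kernel. Later work
concentrated on the estimate
\begin{equation}\label{L2}
\|S^\star f\|_2\leq C\,\|Tf\|_2\,.
\end{equation}
For a scalar operator $S=T$ with real kernel, \eqref{L2} was characterized in \cite{MOV}
in the even case and in \cite{MOPV} in the odd case. It is equivalent to
$S^\star f\leq C\,M(Sf)$ for even kernels and to $S^\star f\leq C\,M(M(Sf))$ for odd
kernels, $M$ being the Hardy--Littlewood maximal operator. The first bound implies
\eqref{weak}, while the second gives only an $L\log L$ estimate. See \cite{BMO} for
weighted $L^p$ versions, \cite{KW,KWZ} for dimension-free $L^p$ bounds, and \cite{CLSY}
for the related maximal operators with logarithmic kernels.

The failure of \eqref{weak} has been attributed to the oddness of the kernel. Our first
result shows that it also depends on using a single operator.

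\begin{teo}\label{T1}
If $j\neq k$, then
$$
\|R_j^\star f\|_{1,\infty}\leq C\,\big(\|R_jf\|_1+\|R_kf\|_1\big)\,.
$$
More precisely, for each weight $w\in A_\infty$ and each $\lambda>0$,
$$
w\{R_j^\star f>C\lambda\}\leq C_w\,w\{M(|R_jf|+|R_kf|)>\lambda\}\,.
$$
\end{teo}

Thus the pointwise inequality of the even case survives in distribution. It does not
survive pointwise, even if one uses all $n$ Riesz transforms (see the end of Section~2).

To state the general result we need some terminology. A \emph{symbol} is a matrix valued
$C^\infty$ function on $\Rn\setminus\{0\}$, homogeneous of degree $0$. From now on $T$ is
the Fourier multiplier operator with symbol $m$. Let $\Omega=\sum_{j\geq1}\Omega_j$ be the
expansion of $\Omega$ in spherical harmonics. We say that $T$ \emph{divides} $S$ if there
are symbols $u_j$ such that
$$
\Omega_j=u_j\,m\ \text{ on }\Sph,\qquad
\sup_j\,j^{\,l}\,\|u_j\|_{C^l(\Sph)}<\infty\quad\text{for all } l\,.
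$$
This is a version for systems of the algebraic condition of \cite{MOV,MOPV}. If $T$ is
elliptic, that is, if $m(\xi)$ is always injective, then $T$ divides every $S$: take
$u_j=\Omega_j(m^*m)^{-1}m^*$. Also, $T$ divides any Riesz transform, of any order, which
is one of its components.

Let $\Oo$ be the open dense cone on which the rank of $m$ is locally constant, and set
$$
W=\bigcap_{\xi\in\Oo}\Ran m(\xi)\,.
$$
The condition that governs \eqref{weak} is
\begin{equation}\label{cond}
\Omega(\omega)v=\Omega(\omega)v'\quad\text{whenever}\quad
\pm\omega\in\Oo\cap\Sph\ \text{ and }\ m(\omega)v=m(-\omega)v'\in W\,.
\end{equation}

\begin{teo}\label{T2}
Assume that $T$ divides $S$. Then \eqref{weak} holds if and only if \eqref{cond} does.
If the components of $S$ are among those of $T$, both are equivalent to
\begin{equation}\label{dist}
w\{S^\star f>C\lambda\}\leq C_w\,w\{M(Tf)>\lambda\},\qquad\lambda>0,\quad w\in A_\infty\,.
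\end{equation}
\end{teo}

When $T$ divides $S$, condition \eqref{cond} is satisfied in two quite different
situations. One is that $m$ is even, as for the Beurling transform. The other is that
$W=\{0\}$. This is the cancellation condition which, by a theorem of Van Schaftingen
\cite{VS}, characterizes the elliptic systems satisfying $L^1$ Sobolev inequalities of
Bourgain--Brezis type \cite{BB}. Condition \eqref{cond} plays a role similar to that of
the weak cancellation of Rai\c{t}\u{a} \cite{Ra}.

For example, every $S$ acting on scalar functions satisfies
$\|S^\star f\|_{1,\infty}\leq C\sum_j\|R_jf\|_1$. On vector fields, \eqref{weak} holds for
$S=T=(R_jf_k+R_kf_j)_{j,k}$, and fails for
$S=T=\big(\sum_jR_jf_j,\,(R_jf_k-R_kf_j)_{j,k}\big)$. Both systems are odd and elliptic.

In the principal cases the division hypothesis is necessary, and we obtain a complete
answer.

\begin{teo}\label{T3}
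Assume that either
\begin{itemize}
\item[(a)] $m$ has constant rank, or
\item[(b)] $S=T\neq0$ is a scalar operator whose kernel is real, and even or odd.
\end{itemize}
Then \eqref{weak} holds if and only if both \eqref{L2} and \eqref{cond} hold.

In case {\rm(b)} this means that $S$ is even and satisfies \eqref{L2}. However, if $S$ is
odd and satisfies \eqref{L2}, and $S'$ is any operator with scalar symbol which is not a
multiple of $S$, then
$$
\|S^\star f\|_{1,\infty}\leq C\,\big(\|Sf\|_1+\|S'f\|_1\big)\,.
$$
\end{teo}

As in \cite{MV}, we write $S^\epsilon f$ as the convolution of $Tf$ with a kernel that has
a logarithmic singularity on the sphere of radius $\epsilon$. The associated maximal
operator is not of weak type $(1,1)$. The main new point, Lemma~\ref{key}, is that it is
dominated in distribution by $M$ on fields subject to a cancelling constraint, such as
gradients or divergence free fields. The proof combines the curvature of the sphere, an
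inequality of Stolyarov \cite{Sto}, and a Whitney decomposition. Our constants depend on
the dimension, and we do not classify the systems of variable rank which fail to divide
$S$.

Each of the remaining sections proves one theorem. We write $F_r(x)=r^{-n}F(x/r)$,
$\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $d(x)=\big||x|-1\big|$. The operator $M$ is
the uncentered one, applied to the modulus of the function, and $U^\star$ is the maximal
truncation of the kernel of $U$. Constants $C$ may change from line to line and never
depend on $f$. Classical facts are taken from \cite{S1,S2}.

\section{Proof of Theorem 1}

The four lemmas of this section are stated in the generality needed later. A
\emph{logarithmic kernel} is a function
$$
H(x)=a(x)\log\frac1{d(x)}\,,
$$
where $a$ is smooth, possibly matrix valued, and compactly supported in $\{1/2<|x|<3/2\}$.
Set $\MH g=\sup_{r>0}|H_r*g|$. Fix a radial function $\Phi\in C^\infty_c(B(0,1/2))$ with
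integral $1$, and $\eta\in C_c^\infty(1/2,3/2)$ equal to $1$ on $[3/4,5/4]$.

\begin{lemma}\label{rep}
Assume that $T$ divides $S$, and set
$$
A(\omega)=\sum_{j\geq1}\big(u_j(\omega)-(-1)^ju_j(-\omega)\big),\qquad
H(x)=\frac{\eta(|x|)}{2\pi i}\,A\Big(\frac{x}{|x|}\Big)\log\frac1{d(x)}\,.
$$
There is a function $E$ with $|E(x)|\leq C(1+|x|)^{-n-1}$ such that
\begin{equation}\label{formula}
S^\epsilon f=\Phi_\epsilon*Sf+H_\epsilon*Tf+E_\epsilon*Tf,\qquad\epsilon>0\,.
\end{equation}
\end{lemma}

\begin{proof}
Given a smooth function $Y$ with zero integral on the sphere, set
$K_Y(x)=Y(x/|x|)|x|^{-n}$ and
$$
k_Y=K_Y\chi_{\{|x|>1\}}-(PV\,K_Y)*\Phi\,.
$$
This function has zero integral on each sphere centered at the origin. Since $\Phi$ is
even, Taylor's formula gives
\begin{equation}\label{kY}
|k_Y(x)|+|\nabla k_Y(x)|\leq C\|Y\|_{C^3}(1+|x|)^{-n-2},\qquad|x|\neq1\,.
\end{equation}
Let $U$ be an operator with scalar symbol $u$. We claim that, with $\omega=x/|x|$ and some
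$l=l(n)$,
\begin{equation}\label{log}
Uk_Y(x)=\frac{u(\omega)-u(-\omega)}{2\pi i}\,Y(\omega)\,\eta(|x|)\log\frac1{d(x)}
+O\left(\frac{\|Y\|_{C^3}\|u\|_{C^l}}{(1+|x|)^{n+1}}\right).
\end{equation}
Normalize both norms to be $1$. Then $U=cI+PV\,K_U*$, where $K_U$ is homogeneous of degree
$-n$ with zero integral on the sphere, $|c|+\|K_U\|_{C^1(\Sph)}\leq C$, and
$$
u(\omega)=c+\int_{\Sph}K_U(\theta)\Big(\log\frac1{|\theta\cdot\omega|}
-\frac{\pi i}2\operatorname{sgn}(\theta\cdot\omega)\Big)\,d\theta\,.
$$
In particular,
\begin{equation}\label{half}
u(\omega)-u(-\omega)=2\pi i\int_{\theta\cdot\omega<0}K_U(\theta)\,d\theta\,.
\end{equation}

Suppose that $|x|>4$ and consider $PV\int K_U(x-y)k_Y(y)\,dy$. On $|y|<|x|/2$ we may
subtract $K_U(x)$ from the first factor. On $|x-y|<|x|/4$ we may subtract $k_Y(x)$ from
the second. By \eqref{kY}, these two regions and the remaining one each contribute
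$O(|x|^{-n-1})$.

Suppose now that $|x|\leq4$, write $d=d(x)$, and consider $PV\int K_U(y)k_Y(x-y)\,dy$. The
regions $|y|<\min(d,1/4)$ and $|y|>1/4$ contribute $O(1)$. For $y=s\theta$ with $d<s<1/4$
and $|\theta|=1$,
$$
k_Y(x-y)=Y(\omega)\chi_{\{|x-y|>1\}}-(K_Y*\Phi)(x)+O(s)\,.
$$
The middle term does not depend on $y$ and integrates to zero against $K_U$. The set of
$\theta$ with $|x-s\theta|>1$ differs from $\{\theta\cdot\omega<0\}$ by a set of measure
$O(s+d/s)$. Integrating against $ds/s$ and using \eqref{half} we get \eqref{log}.

Let $Y_{j,1},\dots,Y_{j,N_j}$ be a real basis of the spherical harmonics of degree $j$,
orthonormal for the normalized surface measure, so that $\sum_iY_{j,i}^2=N_j$. Let
$U_{j,i}$ have symbol $N_j^{-1}Y_{j,i}u_j$. Working entry by entry, define
$$
h=\sum_j\sum_iU_{j,i}\,k_{Y_{j,i}}\,.
$$
The numbers $N_j$ and the $C^l$ norms of $Y_{j,i}$ grow polynomially in $j$. Hence we may
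sum \eqref{log}, and the result is $h=H+E$ with $E$ as in the statement.

The map $Y\mapsto k_Y$ commutes with rotations. Therefore there are functions $\tau_j$
such that $\widehat{k_Y}(\xi)=\tau_j(|\xi|)Y(\xi/|\xi|)$ for all spherical harmonics $Y$
of degree $j$. It follows that $\hat h=\sum_j\tau_ju_j$, and so
$$
\hat h\,m=\sum_j\tau_j\Omega_j=\widehat{k_\Omega}\,.
$$
Thus $k_\Omega*f=h*Tf$, which is \eqref{formula} for $\epsilon=1$. The general case
follows by dilation.
\end{proof}

Let $I=\sum_{j\geq0}P_j$ be a Littlewood--Paley decomposition, where $P_0$ localizes to
$|\xi|\leq2$ and $P_j$ to $|\xi|\simeq2^j$. For $2\leq q<\infty$, with conjugate exponent
$q'$, set
$$
\|G\|_{B_q}=\sum_{j\geq0}2^{-jn/q}\|P_jG\|_{q'}\,.
$$
For a point mass the terms of this series are all of the same size. The next lemma is
proved by the method of Stein's spherical maximal theorem \cite[Chapter XI]{S2}.

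\begin{lemma}\label{one}
If $H$ is a logarithmic kernel, $2\leq q<\infty$ and $G\in L^p$ for some $1<p<\infty$, then
$$
\Big\|\sup_{1\leq r\leq2}|H_r*G|\Big\|_q\leq C\,\|G\|_{B_q}\,.
$$
\end{lemma}

\begin{proof}
By stationary phase, for $|\xi|\geq1$,
$$
s^{n-1}\int_{\Sph}a(s\theta)e^{-is\theta\cdot\xi}\,d\theta
=\sum_\pm e^{\pm is|\xi|}\,b_\pm(s,\xi)\,,
$$
where $b_\pm$ is supported in $1/2<s<3/2$ and
$|b_\pm|+|\partial_sb_\pm|\leq C|\xi|^{-(n-1)/2}$. An integration by parts shows that the
Fourier transform of $b(s)\log|s-1|$ at $t$ is $O(\|b\|_{C^1}/|t|)$ for such functions
$b$. Since $x_iH(x)$ is also a logarithmic kernel, we obtain
$$
|\hat H(\xi)|+|\nabla\hat H(\xi)|\leq C(1+|\xi|)^{-(n+1)/2}\,.
$$

Let $\widetilde P_j$ be a slightly wider projection with $\widetilde P_jP_j=P_j$, and set
$F(r,x)=H_r*\widetilde P_jG(x)$. By Plancherel's theorem, for $1\leq r\leq2$,
$$
\|F(r,\cdot)\|_2+2^{-j}\|\partial_rF(r,\cdot)\|_2\leq C\,2^{-j(n+1)/2}\|G\|_2\,.
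$$
Since $\sup_r|F|^2\leq|F(1,\cdot)|^2+2\int_1^2|F||\partial_rF|\,dr$, the operator
$G\mapsto\sup_r|F|$ has norm at most $C2^{-jn/2}$ on $L^2$.

On the other hand $H\in L^1\cap BMO$, so $\|\widetilde P_jH_r\|_\infty\leq C$. Hence the
same operator maps $L^1$ into $L^\infty$ with norm at most $C$. Linearizing the supremum
and interpolating, we see that its norm from $L^{q'}$ to $L^q$ is at most $C2^{-jn/q}$.
Apply this to $P_jG$ and sum over $j$.
\end{proof}

We shall use the following theorem of Stolyarov \cite{Sto}. \emph{Let $\mathcal W$ be a
closed subspace of the $\mathbb R^N$-valued tempered distributions on $\Rn$, invariant
under translations and dilations. Suppose that $\mathcal W$ contains no distribution
$e\,\delta_0$ with $e\neq0$. Then, for $0<\alpha<n$, the Riesz potential satisfies}
\begin{equation}\label{sto}
\|I_\alpha G\|_{L^{n/(n-\alpha),1}}\leq C\|G\|_1,\qquad G\in\mathcal W\cap L^1\,.
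\end{equation}
Complex valued distributions are covered by separating real and imaginary parts.

We need \eqref{sto} in the form
\begin{equation}\label{besov}
\|G\|_{B_q}\leq C\|G\|_1,\qquad G\in\mathcal W\cap L^1\,.
\end{equation}
To deduce it take $\alpha=n/(2q)$. The term $j=0$ is bounded by Young's inequality. For
$j\geq1$ we have $P_jG=2^{j\alpha}\psi_{2^{-j}}*I_\alpha G$ with a fixed Schwartz function
$\psi$. If $|F|\leq\chi_Z$ for a set $Z$ of finite measure, then
$$
\sum_j2^{j\alpha-jn/q}\|\psi_{2^{-j}}*F\|_{q'}
\leq C\sum_j2^{-j\alpha}\min\big(|Z|^{1/q'},2^{jn/q}|Z|\big)\leq C|Z|^{1-\alpha/n}\,.
$$
So the left hand side is at most $C\|F\|_{L^{n/(n-\alpha),1}}$ for every $F$, and
\eqref{besov} follows.

Following \cite{VS}, we call a symbol $L$, acting on a finite dimensional complex Hilbert
space $X$, \emph{cocancelling} if $\bigcap_\xi\ker L(\xi)=\{0\}$. Multiplication by a
cutoff destroys the equation $L(D)g=0$, but in $B_q$ this costs only a logarithm.

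\begin{lemma}\label{local}
Let $L$ be cocancelling, and let $g\in L^p(\Rn;X)$, $1<p<\infty$, satisfy $L(D)g=0$. Let
$\phi$ be supported in a cube with center $x_0$ and side $\ell$, with
$|\phi|+\ell\,|\nabla\phi|\leq C$. Then, for $n<q<\infty$,
$$
\|\phi g\|_{B_q}\leq C\,(1+|\log\ell|)\,\Lambda,\qquad
\Lambda=\int\Big(1+\frac{|y-x_0|}{\ell}\Big)^{-n-1}|g(y)|\,dy\,.
$$
\end{lemma}

\begin{proof}
The ranges of the matrices $L(\xi)^*$ span $X$. So there are points $\xi_i\in\Sph$ and
vectors $z_i$ such that the $L(\xi_i)^*z_i$ form a basis of $X$. By continuity we may take
the $\xi_i$ distinct. Choose scalar symbols $\zeta_i$ with disjoint supports, such that
$\zeta_i=1$ on an open cone $\Gamma_i\ni\xi_i$ and $L(\xi)^*z_i\neq0$ on the support of
$\zeta_i$. Set
$$
e_i(\xi)=\frac{L(\xi)^*z_i}{|L(\xi)^*z_i|},\qquad
\Pi(\xi)v=\sum_i\zeta_i(\xi)\,\langle v,e_i(\xi)\rangle\,e_i(\xi)\,.
$$
Then $\Pi$ is the product of a symbol and $L$, so $\Pi(D)g=0$. Let $\mathcal W$ be the
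space of $X$-valued tempered distributions $G$ such that $\langle\hat G,e_i\rangle=0$ in
$\Gamma_i$ for all $i$. It is closed and invariant under translations and dilations. It
contains no $e\,\delta_0$ with $e\neq0$, because the $e_i(\xi_i)$ span $X$. Hence
\eqref{besov} applies.

Take $\Psi$ with $\hat\Psi\in C_c^\infty$ and $\hat\Psi=1$ near the origin. Let $\Pi_\ell$
be the operator with multiplier $\Pi(\xi)(1-\hat\Psi(\ell\xi))$. Write $\phi g=G+G'$, where
$$
G'=\Psi_\ell*(\phi g)+\Pi_\ell(\phi g)\,.
$$
Then $\hat G=(I-\Pi(\xi))(1-\hat\Psi(\ell\xi))\widehat{\phi g}$, and so $G\in\mathcal W$.
We claim that
\begin{equation}\label{rest}
\|G'\|_1\leq C\Lambda,\qquad\|G'\|_{q'}\leq C\,\ell^{-n/q}\Lambda\,.
\end{equation}
By scaling we may assume that $\ell=1$ and $x_0=0$. The term $\Psi*(\phi g)$ is handled by
Young's inequality. Away from the origin the kernel $\kappa$ of $\Pi_1$ satisfies
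$|\kappa(z)|\leq C|z|^{-n}(1+|z|)^{-1}$. Since $\Pi_1g=0$,
$$
\Pi_1(\phi g)(x)=\int\kappa(x-y)\big(\phi(y)-\phi(x)\big)g(y)\,dy\,.
$$
For fixed $y$ and $1\leq t<n/(n-1)$, the norm of $\kappa(x-y)(\phi(y)-\phi(x))$ in
$L^t(dx)$ is at most $C(1+|y|)^{-n-1}$. As $q'<n/(n-1)$, Minkowski's inequality gives
\eqref{rest}.

It follows that $\|G\|_1\leq C\Lambda$, and so $\|G\|_{B_q}\leq C\Lambda$ by
\eqref{besov}. Finally, \eqref{rest} and Young's inequality yield
$$
\|G'\|_{B_q}\leq C\Lambda\sum_{j\geq0}\min\big(1,(2^j\ell)^{-n/q}\big)
\leq C(1+|\log\ell|)\Lambda\,. \qedhere
$$
\end{proof}

We now pass from one scale to all scales. The gain comes from the fact that few Whitney
cubes of a given size lie close to a given sphere.

\begin{lemma}\label{key}
Let $H$ be a logarithmic kernel and $L$ a cocancelling symbol. If $g\in L^p(\Rn;X)$ for
some $1<p<\infty$ and $L(D)g=0$, then
$$
w\{\MH g>C\lambda\}\leq C_w\,w\{Mg>\lambda\},\qquad\lambda>0,\quad w\in A_\infty\,.
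$$
\end{lemma}

\begin{proof}
The set $\mathcal U=\{Mg>\lambda\}$ is open and has finite measure. Take its Whitney
decomposition into dyadic cubes $Q$, with centers $x_Q$ and sides $\ell(Q)$. Let $\phi_Q$
be the usual partition of unity, supported in $Q^*=\frac98Q$, and set $g_Q=\phi_Qg$. The
distance from $Q^*$ to $\mathcal U^c$ is comparable to $\ell(Q)$, and therefore
\begin{equation}\label{whit}
\int\Big(1+\frac{|y-x_Q|}{\ell(Q)}\Big)^{-n-1}|g(y)|\,dy\leq C\lambda|Q|\,.
\end{equation}

Fix $x\notin\mathcal U$ and $r>0$. Since $|g|\leq\lambda$ almost everywhere outside
$\mathcal U$,
$$
|H_r*g(x)|\leq\|H\|_1\,\lambda+\sum_Q|H_r*g_Q(x)|\,.
$$
Only the cubes for which $Q^*$ meets $B(x,3r/2)$ contribute. For them $\ell(Q)\leq Cr$,
because $x\notin\mathcal U$. Call such a cube \emph{far} if
$\operatorname{dist}(Q^*,\partial B(x,r))\geq\ell(Q)$, and \emph{near} otherwise.

If $Q$ is far, $y\in Q^*$ and $z\in Q$, then $d((x-z)/r)\leq C\,d((x-y)/r)$ and
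$|x-z|\leq Cr$. Hence $|H_r(x-y)|\leq C\widetilde H_r(x-z)$, where
$\widetilde H=(1+\log^+(1/d))\chi_{B(0,C)}$ is integrable. By \eqref{whit},
$$
\sum_{Q\ \mathrm{far}}|H_r*g_Q(x)|\leq C\lambda\sum_Q\int_Q\widetilde H_r(x-z)\,dz
\leq C\lambda\,.
$$

To treat the near cubes define, for each Whitney cube $Q$ and each integer $s$,
$$
F_{Q,s}=\sup\big\{|H_\rho*g_Q|:\ 2^s\ell(Q)\leq\rho\leq2^{s+1}\ell(Q)\big\}\,.
$$
Let $R$ be the power of $2$ with $R\leq r<2R$. Each near cube has side $2^{-s}R$ for some
$s\geq-s_0$, where $s_0$ depends only on $n$. For each $s$ there are at most $C2^{s(n-1)}$
near cubes of that side. By H\"older's inequality, for any $t>1$,
$$
\sum_{Q\ \mathrm{near}}|H_r*g_Q(x)|\leq
C\sum_{s\geq-s_0}2^{s(n-1)/t'}\Big(\sum_QF_{Q,s}(x)^t\Big)^{1/t}\equiv C\,F(x)\,.
$$
The inner sum runs over all Whitney cubes, so $F$ does not depend on $r$. We have shown
that
\begin{equation}\label{outside}
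\MH g\leq C(\lambda+F)\quad\text{outside }\mathcal U\,.
\end{equation}

For $s\geq-s_0$ the function $F_{Q,s}$ is supported in the ball
$B_{Q,s}=B(x_Q,C2^s\ell(Q))$. Dilate so that $2^s\ell(Q)=1$, and apply Lemma~\ref{one},
Lemma~\ref{local} and \eqref{whit}. We get, for every $q>n$,
\begin{equation}\label{atom}
\Big(\frac1{|B_{Q,s}|}\int F_{Q,s}^{\,q}\Big)^{1/q}\leq C_q\,\lambda\,2^{-sn}(1+|s|)\,.
\end{equation}
Since $w\in A_\infty$, there is $D>1$ such that $w(B_{Q,s})\leq C_w2^{sD}w(Q)$, and $w$
satisfies a reverse H\"older inequality. Take $t=2D$. H\"older's inequality and
\eqref{atom}, with $q$ large enough, give
$$
\int F_{Q,s}^{\,t}\,w\leq C_w\big(\lambda\,2^{-sn}(1+|s|)\big)^t\,2^{sD}\,w(Q)\,.
$$
Summing over $Q$ and then over $s$,
$$
\|F\|_{L^t(w)}\leq C_w\,\lambda\,w(\mathcal U)^{1/t}
\sum_{s\geq-s_0}(1+|s|)\,2^{s\left(\frac{n-1}{t'}-n+\frac12\right)}\,.
$$
The series converges, because the coefficient of $s$ in the exponent is less than $-1/2$.
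Hence $w\{F>\lambda\}\leq C_w\,w(\mathcal U)$, and the lemma follows from \eqref{outside}.
\end{proof}

We can now prove Theorem~\ref{T1}. The system $T=(R_j,R_k)$ divides $R_j$. By
\eqref{formula}, the field $g=(R_jf,R_kf)$ satisfies
$$
R_j^\star f\leq C\,Mg+\MH g\,.
$$
Moreover $R_kg_1-R_jg_2=0$, and the symbol $(\xi_k,-\xi_j)/|\xi|$ is cocancelling. So
Lemma~\ref{key} gives the second inequality of the theorem. The first one follows by
taking $w=1$.

Finally we show that the estimate is not pointwise. For $S=T=R_1$ the function $A$ in
Lemma~\ref{rep} can be taken to be a non-zero constant. Let $\beta\geq0$ be a non-zero
smooth bump supported in $B(e_1,1/4)$ and positive at $e_1$. Let $\vartheta$ be smooth and
non-decreasing, with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. Set
$v(x)=\beta(x)\,\vartheta((|x|-1)/\delta)$, and choose $f\in L^2$ with
$(R_1f,\dots,R_nf)=\nabla v$. Then $M(\nabla v)(0)\leq C$, whereas \eqref{formula} gives
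$|R_1^1f(0)|\geq c\log(1/\delta)-C$.

\section{Proof of Theorem 2}

Let $A$ and $H$ be as in Lemma~\ref{rep}. If $m(\omega)v=m(-\omega)v'=e$, then
$$
u_j(\omega)e=\Omega_j(\omega)v,\qquad
(-1)^ju_j(-\omega)e=(-1)^j\Omega_j(-\omega)v'=\Omega_j(\omega)v'\,.
$$
Hence $A(\omega)e=\Omega(\omega)(v-v')$. Since $A$ is continuous and $\Oo\cap(-\Oo)$ is
dense, \eqref{cond} is equivalent to
\begin{equation}\label{AW}
A(\omega)e=0,\qquad\omega\in\Sph,\quad e\in W\,.
\end{equation}

Recall that the symbol of $S$ is $\sum_j\gamma_j\Omega_j$. The constants $\gamma_j$ are
bounded and non-zero, real for even $j$ and purely imaginary for odd $j$. Thus $S=UT$,
where $U$ has symbol $\sum_j\gamma_ju_j$. By \eqref{kY},
$$
\sup_\epsilon|\Phi_\epsilon*Sf|\leq U^\star(Tf)+C\,M(Tf)\,,
$$
and both $U^\star$ and $M$ are of weak type $(1,1)$. In view of \eqref{formula},
inequality \eqref{weak} is therefore equivalent to
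\begin{equation}\label{red}
\|\MH(Tf)\|_{1,\infty}\leq C\|Tf\|_1\,.
\end{equation}

\medskip
Assume that \eqref{AW} holds. Let $g$ be the orthogonal projection of $Tf$ onto
$X=W^\perp$. Then $H_r*Tf=H_r*g$. Choose finitely many points $\xi_i\in\Oo$ such that
$\bigcap_i\Ran m(\xi_i)=W$. Let $\zeta$ be a scalar symbol supported in $\Oo$ and non-zero
at each $\xi_i$. Define $L(\xi)$ as $\zeta(\xi)$ times the orthogonal projection onto
$(\Ran m(\xi))^\perp$. This is a symbol, because the rank of $m$ is locally constant in
$\Oo$.

We have $Lm=0$ and $\bigcap_\xi\ker L(\xi)=W$. So $L(D)g=0$, and the restriction of $L$ to
$X$ is cocancelling. Lemma~\ref{key} gives
\begin{equation}\label{dist2}
w\{\MH(Tf)>C\lambda\}\leq C_w\,w\{M(Tf)>\lambda\}\,,
\end{equation}
which implies \eqref{red}. If the components of $S$ are among those of $T$, then
$|\Phi_\epsilon*Sf|\leq C\,M(Tf)$, and \eqref{dist} follows from \eqref{formula} and
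\eqref{dist2}. Of course \eqref{dist} implies \eqref{weak}.

\medskip
Conversely, assume \eqref{red} and fix $e\in W$. We would like to take $Tf=e\,\delta_0$,
but $m$ may degenerate outside $\Oo$. We avoid that set by a periodization, in the manner
of de Leeuw's transference theorem.

Let $J=[-5,5]^n$. Take Schwartz functions $\varphi$ and $\psi$ with compactly supported
Fourier transforms, such that $\int\varphi=1$ and $|\psi|\geq1$ on $J$. The function
$$
\Gamma^\delta(x)=\sum_{k\in\mathbb Z^n}\varphi_\delta(x-10k)
$$
is a trigonometric polynomial, and $\int_J|\Gamma^\delta|\leq\|\varphi\|_1$. Since $\Oo$
is open and dense, for a dense set of $\theta\in\Rn$ the finitely many frequencies of
$e^{i\theta\cdot x}\Gamma^\delta(x)$ lie in $\Oo$. For such a $\theta$ and for large $t$,
the spectrum of
$$
g^t(x)=\psi(x/t)\,e^{i\theta\cdot x}\,\Gamma^\delta(x)\,e
$$
is a compact subset of $\Oo$. The Moore--Penrose inverse $m^+$ is smooth in $\Oo$, and
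$mm^+e=e$ there. Hence $g^t=Tf$ for the Schwartz function $f$ with
$\hat f=m^+\widehat{g^t}$. Also $\|g^t\|_1\leq Ct^n$, with $C$ independent of $\delta$ and
$\theta$.

The function
$$
\Theta_{\delta,\theta}=\sup_{1\leq r\leq2}\big|H_r*(e^{i\theta\cdot x}\Gamma^\delta e)\big|
$$
is periodic with respect to $10\mathbb Z^n$. On $tJ$ we have
$\MH g^t\geq\Theta_{\delta,\theta}-C_\delta/t$. Apply \eqref{red}, divide by $t^n$ and let
$t\to\infty$ through odd integers. Then let $\theta\to0$. We obtain
$$
|\{x\in J:\Theta_{\delta,0}(x)>\lambda\}|\leq\frac C\lambda\,,\qquad\lambda>0\,,
$$
with $C$ independent of $\delta$.

If $1<|x|<2$, $1\leq r\leq2$ and $r\neq|x|$, then $H_r*\Gamma^\delta(x)\to H_r(x)$ as
$\delta\to0$. By Fatou's lemma, $\sup_{r\in[1,2],\,r\neq|x|}|H_r(x)e|$ is finite for almost
every $x$ in this annulus. But that supremum is infinite whenever $A(x/|x|)e\neq0$. Since
$A$ is continuous, \eqref{AW} follows. This proves Theorem~\ref{T2}.

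\section{Proof of Theorem 3}

If $T$ divides $S$, then \eqref{formula} and H\"older's inequality give
$$
S^\star f\leq C\,M(Sf)+C\,M(|Tf|^{3/2})^{2/3}\,.
$$
Since $S=UT$, estimate \eqref{L2} follows. So, by Theorem~\ref{T2}, the first assertion of
Theorem~\ref{T3} is a consequence of the next lemma. In case (b), under the assumption
\eqref{L2}, the lemma is essentially due to \cite{MOV,MOPV}. We give a direct proof which
also covers \eqref{weak}.

\begin{lemma}\label{div}
In cases {\rm(a)} and {\rm(b)}, each of the inequalities \eqref{weak} and \eqref{L2}
implies that $T$ divides $S$. In case {\rm(b)}, moreover, $m$ is the product on $\Sph$ of
a homogeneous polynomial and a smooth function without zeros.
\end{lemma}

\begin{proof}
Let $\kappa$ be the multiplier of the truncation $S^1$. It is smooth away from the origin.
Test the assumed inequality on $f(x)=\psi(x/t)e^{i\xi\cdot x}v$, where $\xi\neq0$ and
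$\hat\psi\in C_c^\infty$. As $t\to\infty$, the function $e^{-it\xi\cdot x}\,Tf(tx)$
converges in the Schwartz class to $\psi(x)\,m(\xi)v$. The same is true with $S^1$ and
$\kappa$ in place of $T$ and $m$. Hence
\begin{equation}\label{mult}
|\kappa(\xi)v|\leq C\,|m(\xi)v|\,.
\end{equation}

For $\omega\in\Sph$ consider the entire function, of exponential type at most $1$,
$$
F_\omega(z)=PV\int_{|x|<1}K(x)e^{-izx\cdot\omega}\,dx\,.
$$
For $z>0$ it equals the symbol of $S$ at $\omega$ minus $\kappa(z\omega)$. By the
Funk--Hecke formula, for $j\geq1$,
\begin{equation}\label{tri}
F_\omega^{(j)}(0)=\frac{(-i)^j}j\int_{\Sph}\Omega(\theta)(\theta\cdot\omega)^j\,d\theta
=\sum_{l\leq j}c_{l,j}\,\Omega_l(\omega),\qquad c_{j,j}\neq0\,.
\end{equation}

Consider case (a). If $m(\omega)v=0$, then $F_\omega(z)v$ is constant by \eqref{mult}, and
so $\Omega_j(\omega)v=0$ for all $j$ by \eqref{tri}. Hence $\Omega_j=\Omega_jm^+m$. Since
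$m$ has constant rank, $m^+$ is a symbol, and we can take $u_j=\Omega_jm^+$.

Consider case (b). By \eqref{mult} and parity, $|F_\omega|\leq C|m(\omega)|$ on the real
axis. Bernstein's inequality for entire functions, \eqref{tri} and induction on $j$ give
\begin{equation}\label{dom}
|\Omega_j(\omega)|\leq C_j\,|m(\omega)|\,.
\end{equation}
Extend each $\Omega_j$ to a homogeneous harmonic polynomial of degree $j$. Let $P$ be the
greatest common divisor of these polynomials, $N$ its degree, and $\Omega_j=PQ_j$.

By Bernstein's inequality on the sphere, $|Q_j|\geq\frac12\|Q_j\|_{L^\infty(\Sph)}$ on some
cap of radius $1/(2j)$. On any such cap the supremum of $|P|$ is at least $cj^{-N}$.
Therefore
$$
\|Q_j\|_{C^l(\Sph)}\leq C_l\,j^{\,l+N}\|\Omega_j\|_{L^\infty(\Sph)}\,,
$$
and these norms decay faster than any power of $j$. Consequently $m=cP\nu$ on the sphere,
where $c$ is $1$ or $i$ and $\nu=c^{-1}\sum_j\gamma_jQ_j$ is smooth and real. By
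\eqref{dom} and continuity, $|Q_j|\leq C_j|\nu|$.

Thus the zeros of $\nu$ are common zeros of the $Q_j$. These polynomials have no common
factor, so their common zeros form an algebraic cone of dimension at most $n-2$, which
does not disconnect $\Rn\setminus\{0\}$. It follows that $\nu$ does not change sign, and so
$$
\int_{\Sph}m\,P=c\int_{\Sph}P^2\nu\neq0\,.
$$
But $P$ is orthogonal to the spherical harmonics of degree greater than $N$. Hence
$\Omega_j\neq0$ for some $j\leq N$, and for that index $Q_j$ is a non-zero constant. Since
$|Q_j|\leq C_j|\nu|$, the function $\nu$ has no zeros. We can now take $u_j=Q_j/(c\nu)$
for all $j$.
\end{proof}

It remains to prove the assertions about case (b). Assume that \eqref{L2} holds. By
Lemma~\ref{div} we have $\Oo=\{P\neq0\}$ and $W=\C$. Condition \eqref{cond} then reads
$$
\Omega(\omega)\Big(\frac1{m(\omega)}-\frac1{m(-\omega)}\Big)=0\quad
\text{whenever }P(\omega)\neq0\,.
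$$
This is true if $S$ is even and false if $S$ is odd.

Finally, let $S$ satisfy \eqref{L2} and consider the system $T=(S,S')$. It divides $S$, by
Lemma~\ref{div}, and its symbol has rank at most one. Suppose that the corresponding space
$W$ contained a vector $e\neq0$. Then the symbol of $T$ would take values in the line
$\C e$ on a dense set, and hence everywhere. Since $S\neq0$, the operator $S'$ would be a
multiple of $S$, contrary to our assumption. Thus $W=\{0\}$, condition \eqref{AW} holds,
and Theorem~\ref{T2} gives the last inequality of Theorem~\ref{T3}.

\begin{thebibliography}{MOPV}

\bibitem[BMO]{BMO} A. Bosch-Cam\'os, J. Mateu and J. Orobitg, \emph{$L^p$ estimates for
the maximal singular integral in terms of the singular integral}, J. Anal. Math.
\textbf{126} (2015), 287--306.

\bibitem[BB]{BB} J. Bourgain and H. Brezis, \emph{New estimates for elliptic equations and
Hodge type systems}, J. Eur. Math. Soc. \textbf{9} (2007), 277--315.

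\bibitem[CLSY]{CLSY} M. Cao, H. Liu, Z. Si and H. Yan, \emph{Dimension-free bounds for
maximal operators associated to log kernel and applications}, arXiv:2610.32641.

\bibitem[KW]{KW} M. Kucharski and B. Wr\'obel, \emph{A dimension-free estimate on $L^2$ for
the maximal Riesz transform in terms of the Riesz transform}, arXiv:2105.10519.

\bibitem[KWZ]{KWZ} M. Kucharski, B. Wr\'obel and J. Zienkiewicz, \emph{Dimension-free $L^p$
estimates for higher order maximal Riesz transforms in terms of the Riesz transforms},
arXiv:2305.09279.

\bibitem[MOPV]{MOPV} J. Mateu, J. Orobitg, C. P\'erez and J. Verdera, \emph{New estimates
for the maximal singular integral}, Int. Math. Res. Not. (2010), 3658--3722.

\bibitem[MOV]{MOV} J. Mateu, J. Orobitg and J. Verdera, \emph{Estimates for the maximal
singular integral in terms of the singular integral: the case of even kernels}, Ann. of
Math. \textbf{174} (2011), 1429--1483.

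\bibitem[MV]{MV} J. Mateu and J. Verdera, \emph{$L^p$ and weak $L^1$ estimates for the
maximal Riesz transform and the maximal Beurling transform}, Math. Res. Lett. \textbf{13}
(2006), 957--966.

\bibitem[Ra]{Ra} B. Rai\c{t}\u{a}, \emph{Critical $L^p$-differentiability of
$BV^{\mathbb A}$-maps and canceling operators}, Trans. Amer. Math. Soc. \textbf{372}
(2019), 7297--7326.

\bibitem[S1]{S1} E. M. Stein, \emph{Singular integrals and differentiability properties of
functions}, Princeton University Press, 1970.

\bibitem[S2]{S2} E. M. Stein, \emph{Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem[Sto]{Sto} D. M. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$},
Sb. Math. \textbf{213} (2022), 844--889.

\bibitem[VS]{VS} J. Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields
and canceling linear differential operators}, J. Eur. Math. Soc. \textbf{15} (2013),
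877--921.

\end{thebibliography}

\end{document}
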